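# Coset realizations of principal W-superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We realize the principal W-superalgebras of gl(m|n) for m > n, of every osp(2m|2n), and of osp(2n+1|2n) as Kazama–Suzuki type cosets. This proves the three N=1 coset identifications conjectured by Candu and Vollenweider. It also proves the conjectured coset realization of W(gl(m|n)) for all m ≠ n. The main tool is a chiral Gell-Mann formula, which lowers the rank of a coset by one and so produces its Miura map.

## 1. Results

We use the form str(XY) on gl(m|n) and ½str(XY) on osp(N|2n), including so_N and sp_{2n} = osp(0|2n). Levels are shifted: $V^\Psi(\mathfrak g)$ is the universal affine vertex algebra for the form $\Psi(\,,)-\frac12\kappa_{\mathfrak g}$, where $\kappa_{\mathfrak g}$ is the Killing form. For so_N the ordinary level is $\Psi-N+2$. For gl_n the form is $(\Psi-n)\operatorname{tr}XY+\operatorname{tr}X\operatorname{tr}Y$.

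Write $W^\Psi(\mathfrak g,f)$ for the quantum Hamiltonian reduction, and $W^\Psi(\mathfrak g)$ when $f$ is principal in $\mathfrak g_{\bar0}$. Let $F(M)$ be the free fermion algebra of a superspace $M$ with a nondegenerate supersymmetric form; for odd $M$ it is a βγ system. *Generic* means outside a countable set.

In the table, $m,n\ge1$. The nilpotent $f\in\mathfrak a$ vanishes on the defining representation of $\mathfrak k$ and has one Jordan block on its complement.

| $\mathfrak s$ | $\Psi^\vee$ | $\mathfrak a$ | $\mathfrak k$ | $M$ |
|---|---|---|---|---|
| $gl(m\vert n)$, $m>n$ | $1/\Psi$ | $gl_m$ | $gl_n$ | $\mathbb C^n\oplus\mathbb C^{n*}$ |
| $osp(2m\vert 2n)$, $m>n$ | $1/\Psi$ | $so_{2m}$ | $so_{2n+1}$ | $\mathbb C^{2n+1}$ |
| $osp(2m\vert 2n)$, $m\le n$ | $-1/\Psi$ | $so_{2n+1}$ | $so_{2m}$ | $\mathbb C^{2m}$ |
| $osp(2n+1\vert 2n)$ | $1/\Psi$ | $osp(1\vert 2n)$ | $sp_{2n}$ | $\mathbb C^{0\vert 2n}$ |

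**Theorem 1.** In every row, for generic $\Psi$,
$$W^{\Psi^\vee}(\mathfrak s)\cong\operatorname{Com}\big(V^\Psi(\mathfrak k),\;W^\Psi(\mathfrak a,f)\otimes F(M)\big).$$

Put $\mathfrak s_{2n}=osp(2n|2n)$ and $\mathfrak s_{2n+1}=osp(2n+2|2n)$.

**Theorem 2.** Let $N\ge2$. For $\mathfrak s=\mathfrak s_N$, the isomorphism holds for every $\Psi=k+N-1\notin\mathbb Q_{\le0}$. The simple quotient of $W^{\Psi^\vee}(\mathfrak s_N)$ is then the commutant of $\widehat{so}_N$ in $L_k(so_{N+1})\otimes F(\mathbb C^N)$, where $L_k$ is the simple affine algebra of ordinary level $k$. In particular, it is unitary for every positive integer $k$.

### Previous results

The first row is a case of a duality conjectured by Procházka and Rapčák [PR]; see [CK2, §2.4]. That section also reports conjectural orthosymplectic analogues. To my knowledge, the cases known before were these:

- gl(m|1) and osp(2|2n), by Creutzig, Genra and Nakatsuka [CGN].
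- gl(n+1|n), which is Ito's conjecture. Creutzig, Kovalchuk, Linshaw, Song and Suh proved it in 2026 using a universal N=2 W∞-algebra [CK1].
- gl(2|2), by Creutzig and Linshaw; see [CK2, §2.4].
- For osp(4|2), the W-algebra relations were found inside the coset by explicit computation [No, HR].

Candu and Vollenweider [CV] proposed the cases $\mathfrak s_{2n}$, $\mathfrak s_{2n+1}$ and osp(2n+1|2n) in their study of N=1 higher spin holography. Their derivation rests on two unproved uniqueness assumptions.

Apart from the listed cases, the theorems are new. We do not treat gl(n|n), osp(2m+1|2n) with m ≠ n, or the exceptional types.

### Method

Heluani and Rodríguez Díaz [HR] identified the G₂ superconformal algebra through a principal reduction, realized by free bosons and fermions with one screening operator per odd simple root. We show that the cosets have exactly this description. To map a coset to free fields, we chiralize Gell-Mann's formula [He] for principal series representations on a sphere.

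Below, juxtaposition is the normally ordered product, and repeated vector indices are summed.

## 2. Screening operators

For free bosons write $[a_\lambda a']=\langle a,a'\rangle\lambda$, and for free fermions write $[\phi_\lambda\phi']=\langle\phi,\phi'\rangle$. A vector $v$ in a module with translation operator $T$ defines the screening operator
$$\textstyle\int v:\ a\mapsto\pm\operatorname{Res}_z e^{zT}Y(a,-z)v .$$
Its kernel is a vertex subalgebra. We use four known facts.

**(W1)** [KW] For the Dynkin grading, $W^\Psi(\mathfrak g,f)$ is freely generated by one field of weight $j+1$ for each spin $j$ component of $\mathfrak g$, with the same parity.

**(W2)** [Na] The Miura map $W^\Psi(\mathfrak g,f)\to V^\Psi(\mathfrak g_0)\otimes F(\mathfrak g_{1/2})$ is injective at every level.

**(W3)** [G, Theorems A and B] For a good grading and generic level, its image is the joint kernel of screening operators. We need two cases.

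- (a) Suppose $\mathfrak g_0$ is a Cartan subalgebra, and let $b_\alpha$ be the current $\alpha$ divided by the level. The operators are $\int\Phi_\alpha e^{-\int b_\alpha}$ for simple roots of degree ½, and $\int e^{-\int b_\alpha}$ for simple roots of degree 1 with $(f,e_\alpha)\neq0$. Here $\langle\Phi_\alpha,\Phi_\beta\rangle=(f,[e_\alpha,e_\beta])$.
- (b) Suppose the grading is integral and $\mathfrak g_1$ generates $\mathfrak g_{>0}$. There is one operator $\int v$ for each irreducible $\mathfrak g_0$-summand of $\mathfrak g_{-1}$. The vector $v$ is the component of $f$ in that summand, viewed in the top of the induced Weyl module, and $T$ is the Sugawara operator.

For gl, the centre just adds a Heisenberg factor.

**(W4)** [FB, §15.4] For generic $\langle a,a\rangle$, the operators $\int e^{\int a}$ and $\int e^{-2\int a/\langle a,a\rangle}$ have the same kernel.

The cases of Theorem 1 with $f=0$ will be called *basic*. In them, all simple roots of $\mathfrak s$ are odd of degree ½. The bosons $b_j=b_{\varepsilon_j}$ are mutually orthogonal, and the data are as follows.

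- **Type D**, $\mathfrak s=\mathfrak s_N$. Here $\langle b_j,b_j\rangle=(-1)^{N-j}\Psi$ for $1\le j\le N$. The simple roots are $\varepsilon_j-\varepsilon_{j-1}$ and $\varepsilon_2+\varepsilon_1$.
- **Type B**, $\mathfrak s=osp(2n+1|2n)$. The same with $N=2n$, but with $\varepsilon_1$ replacing $\varepsilon_2+\varepsilon_1$.
- **Type A**, $\mathfrak s=gl(n+1|n)$. Here $\langle b_j,b_j\rangle=(-1)^{n-j}\Psi$ for $-n\le j\le n$. The simple roots are $\varepsilon_j-\varepsilon_{j-1}$.

We have $\langle\Phi_\alpha,\Phi_\beta\rangle\ne0$ exactly when $(\alpha,\beta)\neq0$. This pattern determines the $\Phi_\alpha$ up to rescaling, because its graph is a tree or has a single cycle, of odd length. In types B and D we may therefore take $\Phi_\alpha$ linear in $\alpha$, with $\varepsilon_j\mapsto\phi_j$ and $\langle\phi_i,\phi_j\rangle=\langle b_i,b_j\rangle$.

**Lemma 1.** Let $u$ be a boson and $\eta$ a fermion with $\langle u,u\rangle=\langle\eta,\eta\rangle=0$. The kernel of $\int\eta e^{-\int u}$ contains:

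1. all bosons orthogonal to $u$ and all fermions orthogonal to $\eta$;
2. $a\eta$ for every boson $a$;
3. $a+c\chi\eta$, for a boson $a$ and a fermion $\chi$ with $\langle a,u\rangle+c\langle\chi,\eta\rangle=0$;
4. $u\chi+\partial\chi$ for every fermion $\chi$.

*Proof.* The fields in 1–3 have regular OPE with $\eta e^{-\int u}$. In 4, the residue is $\langle\chi,\eta\rangle(u+\partial)e^{-\int u}=0$. ∎

## 3. The basic cosets

Put
$$\mathcal C^\Psi=\operatorname{Com}\big(V^\Psi(\mathfrak k),V^\Psi(\mathfrak g)\otimes F(M)\big),$$
where $(\mathfrak g,\mathfrak k)$ is $(so_{N+1},so_N)$, $(gl_{n+1},gl_n)$ or $(osp(1|2n),sp_{2n})$ in types D, A and B. Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$, and let $K$ be $SO_N$, $GL_n$ or $Sp_{2n}$. The $\mathfrak k$-currents in $V^\Psi(\mathfrak g)$ have level $\Psi-1$, and $F(M)$ adds 1.

Call $\Psi$ *good* if $\Psi\notin\mathbb Q_{\le0}$ in types A and D, or $\Psi\notin\mathbb Q$ in type B. Lemmas 2 and 4 follow the approach of [CL].

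**Lemma 2.** Let $U$ be a conformal vertex superalgebra with finite-dimensional weight spaces, no negative weights, and $U_0=\mathbb C$. Suppose it has primary $\mathfrak k$-currents of good level whose zero modes integrate to $K$. Let $C(U)$ be their commutant. Then:

1. $C(U)\cong(U/\hat{\mathfrak k}_{<0}U)^K$ as graded spaces;
2. a surjection $U\to\bar U$ induces a surjection $C(U)\to C(\bar U)$;
3. if $U$ is simple, so is $C(U)$.

*Proof.* The Sugawara zero mode of $\mathfrak k$ has eigenvalues $c/2\Psi+j$, where $c$ is a Casimir eigenvalue and $j\in\mathbb Z_{\ge0}$. At a good level none is a negative integer. Its generalized kernel is therefore killed by positive modes and meets $\hat{\mathfrak k}_{<0}U$ trivially. On this kernel, and on $U/\hat{\mathfrak k}_{<0}U$, the operator is the Casimir divided by $2\Psi$. The Casimir vanishes only on the trivial representation. So the generalized kernel is $C(U)$, and 1 and 2 follow.

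For 3, take a homogeneous $0\ne v\in C(U)$. Simplicity and skew-symmetry give $\mathbf 1=\sum_j v_{(j)}a_j$ with $a_j\in U$. Projecting to the generalized kernel, we may take $a_j\in C(U)$. ∎

By PBW, at good levels $\mathcal C^\Psi$ has the character of
$$\mathcal C^\infty=(\mathcal H(\mathfrak p)\otimes F(M))^K,$$
where $\mathcal H(\mathfrak p)$ is the Heisenberg superalgebra on $\mathfrak p$.

**Lemma 3.** $\mathcal C^\infty$ and $W(\mathfrak s)$ have the same character.

*Proof.* In type A this follows from Ito's conjecture [CK1]. We use nothing else from that paper.

For the other types, write $(a)=\prod_{j\ge0}(1-aq^j)$ and $(az^{\pm})=(az)(a/z)$. Gustafson's integral [Gu] at $t=q$, with normalized measure on the torus, reads
$$\frac1{2^nn!}\int\prod_{i<j}|1-z_iz_j|^2|1-z_i/z_j|^2\prod_i\frac{(z_i^{\pm2})}{\prod_{r=1}^4(a_rz_i^{\pm})}
=\prod_{j=1}^n\frac{(q^{n+j-2}a_1a_2a_3a_4)}{(q^j)\prod_{r<s}(q^{j-1}a_ra_s)}.$$
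It extends to $a_r=\pm1$ in the cases below by dominated convergence.

In the character of $\mathcal H(\mathfrak p)\otimes F(M)$, an eigenvalue $z$ on $M$ contributes $(-q^{1/2}z)/(qz)$ in type D and $(-qz)/(q^{1/2}z)$ in type B. Using $(z^2)=(z)(-z)(q^{1/2}z)(-q^{1/2}z)$, Weyl's integration formula becomes the integral above with these data:

| $K$ | $a_1,\dots,a_4$ | extra factor |
|---|---|---|
| $SO_{2n}$ | $q,\ q^{1/2},\ 1,\ -1$ | $2$ |
| $SO_{2n+1}$ | $q,\ q,\ q^{1/2},\ -1$ | $(-q^{1/2})/(q)$ |
| $Sp_{2n}$ | $q,\ q^{1/2},\ q^{1/2},\ -q^{1/2}$ | $1$ |

The same product identity simplifies the results to
$$\frac{(-q^{\lfloor N/2\rfloor+1/2})}{(q^{\lceil N/2\rceil})}\prod_{j=1}^{N-1}\frac{(-q^{j+1/2})}{(q^{2\lceil j/2\rceil})}\quad\text{(D)},\qquad
\prod_{j=1}^{2n}\frac{(-q^{j+1/2})}{(q^{2\lceil j/2\rceil})}\quad\text{(B)}.$$
These are the characters given by (W1). Indeed, the principal Jordan blocks are $(2m-1,1\,|\,2n)$ for osp(2m|2n) and $(2n+1\,|\,2n)$ for osp(2n+1|2n). ∎

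### Generators

Let $L_{\mathfrak g}$, $L_{\mathfrak k}$, $L_{\rm diag}$ be the Sugawara vectors of $\mathfrak g$, of $\mathfrak k\subset\mathfrak g$, and of the diagonal $\mathfrak k$. Let $L_\psi$ be the conformal vector of $F(M)$. For $\Psi\ne0,1$ the coset contains
$$L=L_{\mathfrak g}+L_\psi-L_{\rm diag},\qquad A=L_{\mathfrak k}+L_\psi-L_{\rm diag},\qquad B=L-A.$$
The extra coordinate of $\mathfrak g$ has index 0, and $k$ is the ordinary level of $\mathfrak g$.

**Type D.** Here $k=\Psi-N+1$ and $\langle\psi_i,\psi_j\rangle=\delta_{ij}$. The current $J_{ij}$ corresponds to $e_{ij}-e_{ji}$, and the diagonal currents are $J_{ij}+\psi_i\psi_j$. The fields $X_i=\sqrt{-1}J_{i0}$ satisfy
$$[X_{i\,\lambda}X_l]=J_{il}+k\lambda\delta_{il}.$$
The field $G=\Psi^{-1/2}X_i\psi_i$ generates an N=1 superconformal algebra with Virasoro vector $L$ [KS], and $G_{(2)}G=kN/\Psi$. Put $D=G_{(0)}$. Expanding $L_{\rm diag}$ gives
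$$\Psi A=L_{\mathfrak k}+kL_\psi-\sum_{i<j}J_{ij}\psi_j\psi_i.\tag{1}$$

Let $\sigma\in O_N$ be the reflection in the first coordinate. The σ-odd part of $\mathcal C^\infty$ starts in weight $N/2$ with $\psi_1\cdots\psi_N$, and is one-dimensional in weights $N/2$ and $(N+1)/2$. For generic $\Psi$, the corresponding lines in $\mathcal C^\Psi$ are spanned by a field $P$ and by $DP$. Note that $G_{(1)}P=0$ and $G_{(1)}DP=NP$.

**Type A.** Here $k=\Psi-n-1$ and $\langle\psi_i,\bar\psi_j\rangle=\delta_{ij}$. The diagonal currents are $E_{ij}+\psi_i\bar\psi_j$. With $I=\psi_i\bar\psi_i$, the coset contains
$$h=E_{00}-I,\qquad G^+=E_{i0}\bar\psi_i,\qquad G^-=E_{0i}\psi_i.$$
The field $h$ commutes with $G^\pm$, and direct expansion gives
$$\Psi A=L_{\mathfrak k}+kL_\psi-E_{ij}\psi_j\bar\psi_i+\tfrac12II,\qquad
2\Psi L=G^+_{(0)}G^-+G^-_{(0)}G^++hh.\tag{2}$$
Let σ be the involution $E_{ij}\mapsto-E_{ji}$, $E_{00}\mapsto-E_{00}$, $E_{i0}\leftrightarrow E_{0i}$, $\psi_i\leftrightarrow\bar\psi_i$.

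**Type B.** Let $G$ be $\Psi^{-1/2}$ times the invariant pairing of $\mathfrak p$ with $M$, scaled so that $G_{(2)}G=-2nk/\Psi$.

**Lemma 4.** For generic $\Psi$, the coset $\mathcal C^\Psi$ is generated by $G,A,P$ in type D, by $h,G^\pm,A$ in type A, and by $G,B$ in type B.

*Proof.* Rescale the currents by $\epsilon=\Psi^{-1/2}$. The structure constants become polynomial in $\epsilon$, and at $\epsilon=0$ the currents are free.

After rescaling, the listed fields have limits in $\mathcal C^\infty$. The fields $G,G^\pm$ tend to the mixed bilinears, $h$ to the boson $E_{00}$, and $A,B$ to the conformal vectors of $F(M)$ and $\mathcal H(\mathfrak p)$. Choose $P$ polynomial in $\epsilon$ and nonzero at 0. Its limit satisfies the limiting commutant equations, so it is a multiple of $\psi_1\cdots\psi_N$.

Linear independence is an open condition and the characters agree. It therefore suffices to show that these limits generate $\mathcal C^\infty$.

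Together with $\partial$, the operator $A_{(0)}$ or $B_{(0)}$ differentiates the two factors of a mixed bilinear separately. This gives all mixed bilinears. Applying $G_{(0)}$ or $G^\pm_{(0)}$ to one of them gives a sum of a current bilinear and a ψ-bilinear, which $A_{(1)}$ or $B_{(1)}$ separates. This gives all the remaining bilinears except $I$ in type A, which is proportional to $G^+_{(1)}G^-$. By the first fundamental theorem of invariant theory, we obtain all $GL_n$-, $Sp_{2n}$- or $O_N$-invariants.

In type D, simplicity shows that $\mathcal H(\mathfrak p)\otimes F(M)$ is spanned by the vectors $a_{(j)}(\psi_1\cdots\psi_N)$. Averaging over $O_N$, the σ-odd part of $\mathcal C^\infty$ is spanned by those with $a$ invariant. ∎

## 4. Lowering the rank

In this section we treat type D with $N\ge2$ and type A with $n\ge1$.

Let $\mathcal D$ be the algebra of chiral differential operators on $K$ [AG, GMS]. It contains:

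- the commutative algebra $\mathcal O(J_\infty K)$, with matrix coefficients $g_{ia}$ of weight 0;
- left currents ($J$ or $E$) of level $\Psi-1$, acting on the index $i$;
- right currents $R$ of level $1-\Psi$, acting on the index $a$.

Both indices transform in the defining representation, and the two sets of currents commute. PBW monomials in either set, applied to a basis of $\mathcal O(J_\infty K)$, form a basis of $\mathcal D$. The involution σ extends to $\mathcal D$, by $g\mapsto\sigma g\sigma$ in type D and $g\mapsto(g^{-1})^T$ in type A.

Let $x$ be the last column of $g$. In type A, let $y$ be the last row of $g^{-1}$. Then $x_ix_i=1$ in type D and $x_iy_i=1$ in type A. Let $\pi$ be generated by a boson $b$ in type D, and by orthogonal bosons $b,\bar b$ in type A, all of norm $\Psi$. In type A, σ exchanges $b$ and $\bar b$.

**Proposition 5 (chiral Gell-Mann formula).** The left currents extend to a σ-equivariant homomorphism $\gamma:V^\Psi(\mathfrak g)\to\mathcal D\otimes\pi$, as follows.

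In type D,
$$Z_i=J_{ij}x_j-(\Psi-1)\partial x_i,\qquad X_i\mapsto Z_i+bx_i.$$

In type A, put $Z_i=E_{ij}x_j-(\Psi-1)\partial x_i$, $\bar Z_i=\sigma Z_i$ and $\varrho=Z_iy_i$. Then
$$E_{i0}\mapsto Z_i+bx_i,\qquad E_{0i}\mapsto\bar Z_i+\bar by_i,\qquad E_{00}\mapsto\bar b-b-\varrho.$$

The map γ is injective for every $\Psi$ in type D, and for generic $\Psi$ in type A.

*Proof in type D.* The affine relations give $J_{lm(1)}(J_{ij}x_j)=(\Psi-1)J_{lm(0)}x_i$. So the $Z_i$ are affine primary, in the vector representation.

Put $t_{il}=\delta_{il}-x_ix_l$. Then $[Z_{i\,\lambda}x_l]=-t_{il}$. Quasi-associativity gives
$$Z_lx_i=J_{lm}(x_mx_i)+x_l\partial x_i-(\Psi-1)x_i\partial x_l,\qquad\text{so}\quad Z_ix_i=0.\tag{3}$$
The noncommutative Wick formula and (3) give
$$\begin{aligned}
[Z_{i\,\lambda}J_{lm}x_m]&=-Z_lx_i-J_{lm}t_{im}+\lambda\big(t_{il}-(N-1)\delta_{il}\big)\\
&=J_{il}-x_l\partial x_i+(\Psi-1)x_i\partial x_l+\lambda\big(t_{il}-(N-1)\delta_{il}\big).
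\end{aligned}$$
Since $[Z_{i\,\lambda}\partial x_l]=-(\lambda+\partial)t_{il}$, we get
$$[Z_{i\,\lambda}Z_l]=J_{il}+k\lambda\delta_{il}-\Psi x_l(\lambda+\partial)x_i.$$
The last term is cancelled by $[bx_{i\,\lambda}bx_l]=\Psi x_l(\lambda+\partial)x_i$. The two cross terms are $\mp bt_{il}$ and cancel each other. So γ is a homomorphism.

Filter both sides by the number of currents, counting $b$ as one. The associated graded map is pullback on jet schemes along $(g,J,b)\mapsto(J,Jx+bx)$. This map is a submersion at $(1,0,1)$, so it is dominant on jets. Hence γ is injective.

*Proof in type A.* Again $Z_i$ is affine primary. We have $[Z_{i\,\lambda}x_l]=x_ix_l$ and $[Z_{i\,\lambda}y_l]=-\delta_{il}$. The first identity in (3) holds with $E$ in place of $J$. Also
$$\varrho=E_{ij}(x_jy_i)-(n+\Psi-1)y_i\partial x_i,$$
so $\sigma\varrho=-\varrho$ and $[\varrho_\lambda x_i]=x_i$. The same Wick calculation gives
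$$\begin{aligned}
[Z_{i\,\lambda}Z_l]&=-\Psi x_l(\lambda+\partial)x_i,\\
[Z_{i\,\lambda}\bar Z_l]&=E_{il}+\delta_{il}(\varrho+k\lambda),\\
[Z_{i\,\lambda}\varrho]&=-Z_i-\Psi(\lambda+\partial)x_i.
\end{aligned}$$
Adding the boson terms, the images satisfy
$$[E_{i0\,\lambda}E_{l0}]=0,\qquad[E_{i0\,\lambda}E_{0l}]=E_{il}-\delta_{il}E_{00}+k\lambda\delta_{il},\qquad[E_{i0\,\lambda}E_{00}]=E_{i0}.$$
Applying σ gives the relations for $E_{0i}$. The remaining brackets with $E_{00}=E_{11}-E_{10(0)}E_{01}$ follow from the Jacobi identity. Finally, $V^\Psi(\mathfrak g)$ is simple for generic $\Psi$. ∎

Next we rotate the fermions by $g$. In $\mathcal D\otimes F(M)$, put
$$\chi_a=g_{ia}\psi_i\quad\text{(D)},\qquad\chi_a=g_{ia}\bar\psi_i,\quad\bar\chi_a=(g^{-1})_{ai}\psi_i\quad\text{(A)}.$$
These are free fermions; write $F_\chi$ for the algebra they generate. Put $R'_{ab}=R_{ab}-\chi_a\chi_b$ in type D, and $R'_{ab}=R_{ab}-\chi_a\bar\chi_b$ in type A.

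**Lemma 6.** The commutant of the diagonal left currents in $\mathcal D\otimes F(M)$ is $V^{-\Psi}(\mathfrak k)\otimes F_\chi$, where the first factor is generated by $R'$.

*Proof.* The currents $R$ act on the χ's as the χ-bilinears do. So $R'$ commutes with $F_\chi$, has level $-\Psi$, and acts on $g$ as $R$ does. Thus $g,R',\chi$ satisfy the defining relations of $\mathcal D\otimes F(M)$ with right level $-\Psi$. The resulting homomorphism has an inverse: rotate the fermions back and add the bilinears to $R'$. Therefore PBW monomials in $R'$ and χ, applied to a basis of $\mathcal O(J_\infty K)$, form a basis.

The diagonal left currents commute with $R$. They also commute with the χ's, which are invariant and of weight ½. So their nonnegative modes act only on the factor $\mathcal O(J_\infty K)$, where the invariants are the constants. ∎

The image of γ commutes with the $R_{ab}$ in which neither index is the last one. In $V^{-\Psi}(\mathfrak k)\otimes F_\chi$, these are precisely the diagonal currents defining the next smaller coset. Writing $\chi,\bar\chi$ for the last fermions, we obtain weight-preserving embeddings
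$$\iota:\mathcal C_N^\Psi\hookrightarrow\mathcal C_{N-1}^{-\Psi}\otimes\langle b,\chi\rangle\quad\text{(D)},\qquad
\iota:\mathcal C_n^\Psi\hookrightarrow\mathcal C_{n-1}^{-\Psi}\otimes\langle b,\bar b,\chi,\bar\chi\rangle\quad\text{(A)}.$$
All these constructions are polynomial in $\Psi$ in PBW bases.

We now omit ι and mark the fields of the smaller coset with a prime. Let $L_\chi$ be the conformal vector of the last fermions.

**Proposition 7.** Let $\Psi$ be generic. In type D, put $\phi=\sqrt\Psi\,\chi$. With suitable choices of $\sqrt{-\Psi}$ and of the scale of $P$,
$$\begin{aligned}
G&=G'+\Psi^{-1}\big(b\phi+(N-1)\partial\phi\big),\\
L&=L'+L_\chi+\tfrac1{2\Psi}\big(bb+(N-1)\partial b\big),\\
(1-\Psi)A&=L'-(1+\Psi)A'+(2-N-\Psi)L_\chi+\phi G',
\end{aligned}\tag{4}$$
and $P=(D+\phi)P'$. In type A,
$$\begin{aligned}
h&=\bar b-b-h',\\
G^+&=G'^-+(b+h')\chi+n\partial\chi,\\
G^-&=-G'^++(\bar b-h')\bar\chi+n\partial\bar\chi,\\
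L&=L'+L_\chi+\tfrac1{2\Psi}\big(bb+\bar b\bar b+n\partial(b+\bar b)\big),\\
(1-\Psi)A&=L'-(1+\Psi)A'+(1-n-\Psi)L_\chi-\chi G'^++\bar\chi G'^--h'\chi\bar\chi.
\end{aligned}\tag{5}$$

*Proof.* For an element of $V^{-\Psi}(\mathfrak k)\otimes F_\chi$ of weight at most 3/2, the part involving $R'$ is determined by its brackets with the $g_{lc}$.

*The field $G$.* We have $Z_{i(0)}g_{lc}=x_lg_{ic}-\delta_{il}\delta_{cN}$. Hence $Z_i\psi_i-R'_{Na}\chi_a$ lies in $F_\chi$. It is $O_{N-1}$-invariant, so it is a multiple of $\partial\chi$. Applying $\chi_{(1)}$ gives the coefficient $t_{ii}=N-1$. Choose $\sqrt{-\Psi}$ so that $R'_{Na}\chi_a=\sqrt\Psi\,G'$. This proves the formula for $G$, and the formula for $L=\frac12DG$ follows.

*The field $P$.* By weight and σ-parity, $P=c_1\phi P'+c_2DP'$. Applying $G_{(1)}$ gives $0=(N-1)(c_2-c_1)P'$.

*The fields $h,G^\pm$.* Here $Z_{i(0)}g_{lc}=x_lg_{ic}$. The zero modes of $\varrho+I$ and $h'$ agree on $g$ and on $F_\chi$, so $\varrho+I=h'$. Similarly $Z_i\bar\psi_i-G'^--h'\chi$ lies in $F_\chi$. It commutes with the $gl_{n-1}$-currents, so it is a combination of $\partial\chi$ and $\partial\bar\chi$. Applying $\bar\chi_{(1)}$ and $\chi_{(1)}$ shows that it equals $n\partial\chi$. The formula for $G^-$ follows by σ, and the one for $L$ follows from (2).

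*The field $A$.* It is the conformal vector of the diagonal commutant in $V^{\Psi-1}(\mathfrak k)\otimes F(M)$. By Lemma 6, this algebra lies in the commutant of $R$ in $V^{-\Psi}(\mathfrak k)\otimes F_\chi$. By Lemma 2 both have the character of $F(M)^K$, so they coincide.

Let $A^\vee$ be the conformal vector of the second description. It defines the same grading as $A$, so skew-symmetry gives $2A^\vee=2A-\partial(A^\vee_{(2)}A)$. The vector $A^\vee_{(2)}A$ is σ-invariant of weight 1, and $F(M)^K$ has no such vector. Hence $A=A^\vee$.

Now apply (1) or (2) to $A^\vee$ at level $1-\Psi$ and to $A'$ at level $-\Psi$, and subtract. The difference of the two Sugawara vectors is $L'-A'$, and the stated formulas result. ∎

## 5. The basic cases of types D and A

Iterating ι embeds $\mathcal C^\Psi$ into a free field algebra; call this embedding μ. We show by induction on the rank that, for generic $\Psi$, the screening operators of §2 kill its image.

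The operators that do not involve the newest fields kill it by the inductive hypothesis. For the others, it suffices to check the generators in Lemma 4. Primes on free fields refer to the previous step, and double primes to the coset two steps down.

**Type D.** The iteration ends at $\mathcal C_1=\langle b_1,\phi_1\rangle$. There the formulas of Proposition 7 hold with $G'=L'=A'=0$ and $P'=1$. Put
$$u=b-b',\qquad\eta=\phi-\phi',\qquad Q=b'-\phi\eta=b'+\phi\phi'.$$
Apply Proposition 7 twice, using $(\phi\phi')(\phi\phi')=\Psi(\partial\phi\,\phi-\partial\phi'\,\phi')$. This gives
$$\begin{aligned}
G&=G''+\Psi^{-1}\big((u\phi+\partial\phi)+b'\eta+(N-2)\partial\eta\big),\\
(1-\Psi)(A-A'')&=\eta G''-\tfrac1{2\Psi}\big(QQ+(N-2)(\partial Q+\partial\eta\,\eta)\big),\\
P&=\partial P''+QP''+\eta\,DP''.
\end{aligned}\tag{6}$$
By Lemma 1, all three are killed by $\int\eta e^{-\int u}$, the operator of $\varepsilon_N-\varepsilon_{N-1}$. For $N=2$ we also need the operator of $\varepsilon_2+\varepsilon_1$. It is obtained by applying σ, which preserves the image and negates $b_1,\phi_1$.

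**Type A.** The iteration ends at $\mathcal C_0=\langle h_0\rangle$. Let $b_j,\bar b_j,\chi^{(j)},\bar\chi^{(j)}$ be the fields added at rank $j$. Put $b_0=-h_0$, $b_{-j}=-\bar b_j$ and $\chi^{(0)}=\bar\chi^{(0)}=0$. For $1\le j\le n$, set
$$\Phi_{\varepsilon_j-\varepsilon_{j-1}}=\bar\chi^{(j)}-\chi^{(j-1)},\qquad\Phi_{\varepsilon_{1-j}-\varepsilon_{-j}}=\chi^{(j)}+\bar\chi^{(j-1)}.$$
These pair nontrivially exactly for adjacent roots, as §2 requires. Put
$$u=b-b',\qquad\eta=\bar\chi-\chi',\qquad\zeta=\chi+\bar\chi',\qquad Q=b'-\Psi\chi\eta.$$
For $n\ge2$, apply (5) twice, using $(\chi\eta)(\chi\eta)=\partial\chi\,\eta+\partial\eta\,\chi$:
$$\begin{aligned}
h&=h''+\bar b-\bar b'-u,\\
G^+&=-G''^++(\bar b'-h'')\zeta+(n-1)\partial\zeta+(u\chi+\partial\chi),\\
G^-&=-G''^-+(b'+h'')\eta+(n-1)\partial\eta+(\bar b-\bar b')\bar\chi+\partial\bar\chi,\\
(1-\Psi)(A-A'')&=-\eta G''^+-\zeta G''^-+h''\zeta\eta+\bar b'\bar\chi\zeta+(n-1)\bar\chi\,\partial\zeta\\
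&\quad+\tfrac{n-1-\Psi}2(\partial\chi'\,\zeta+\partial\zeta\,\chi')-\tfrac1{2\Psi}\big(QQ+\bar b'\bar b'+(n-1)\partial(Q+\bar b')\big).
\end{aligned}$$
The fermions $\bar\chi,\chi',\zeta$ are orthogonal to η. For $n=1$, (5) reads
$$h=\bar b-u,\quad G^+=u\chi+\partial\chi,\quad G^-=(\bar b+b')\eta+\partial\eta,\quad(1-\Psi)A=-\tfrac1{2\Psi}QQ.$$
In both cases Lemma 1 shows that the operator of $\varepsilon_n-\varepsilon_{n-1}$ kills the generators.

By (5), the involution $b_j\mapsto-b_{-j}$, $\chi^{(j)}\leftrightarrow(-1)^{n-j}\bar\chi^{(j)}$ fixes $A$, negates $h$ and exchanges $G^\pm$. It also exchanges the two new screening operators. So the operator of $\varepsilon_{1-n}-\varepsilon_{-n}$ kills the generators too.

By (W3), $\mu(\mathcal C^\Psi)$ lies in the Miura image of $W^{\Psi^\vee}(\mathfrak s)$. By Lemma 3 the two are equal. We have proved:

**Proposition 8.** In types D and A, for generic $\Psi$, the map μ identifies $\mathcal C^\Psi$ with the joint kernel of the screening operators of $\mathfrak s$.

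**Proof of Theorem 2.** In type D, μ is defined and injective for all $\Psi\ne0$. It depends continuously on $\Psi$ after a local choice of square roots.

Fix a conformal weight. At good levels, that weight space of $\mathcal C^\Psi$ is the kernel of a polynomial family of linear maps, and has constant dimension by Lemma 2. So its image under μ varies continuously in a Grassmannian. By (W1) and (W2), the same holds for the Miura image. The two families agree at generic levels, hence at all good levels.

The statement about simple quotients follows from parts 2 and 3 of Lemma 2. For positive integers $k$, the commutant is that of a unitary subalgebra in a unitary vertex superalgebra, so it is unitary. ∎

## 6. Nonzero nilpotents

We now prove the first three rows of Theorem 1. Put $r=m-n-1$ in the first two rows and $r=n-m$ in the third, and assume $r\geq1$. Keep the basic pair $(\mathfrak g,\mathfrak k)$ attached to $\mathfrak k$.

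The nilpotent $f$ has a good integral grading with $\mathfrak a_0=\mathfrak g\oplus gl_1^{\,r}$. For orthogonal $\mathfrak a$ it is the Dynkin grading. For $gl_m$, give $\mathbb C^m$ the degrees $0,\dots,0,1,\dots,r$. The vertex algebra does not depend on the choice of good grading (see [G, §2.1]).

By (W3b), $W^\Psi(\mathfrak a,f)$ is the joint kernel in $V^\Psi(\mathfrak g)\otimes\langle c_1,\dots,c_r\rangle$ of
$$S_0=\textstyle\int v_0\,e^{-\frac1\Psi\int c_1},\qquad S_i=\int e^{-\frac1\Psi\int(c_{i+1}-c_i)}\quad(1\le i<r).$$
Here the $c_i$ are orthogonal bosons of norm $\Psi$. The vector $v_0$ is the $\mathfrak k$-invariant top vector of the Weyl module $\mathbb V$ of the defining representation of $\mathfrak g$. The $\mathfrak k$-currents of $W^\Psi(\mathfrak a,f)$ are those of $V^\Psi(\mathfrak g)$. So the coset in Theorem 1 is the joint kernel of the $S_i$ in $\mathcal C^\Psi\otimes\langle c_1,\dots,c_r\rangle$.

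Let $\pi_e$ be the Fock module of π generated by $e=e^{-\frac1\Psi\int b}$, so that $b_{(0)}e=-e$.

**Lemma 9.** For generic $\Psi$, there is an embedding of $V^\Psi(\mathfrak g)$-modules $\mathbb V\to\mathcal D\otimes\pi_e$ that sends $v_0$ to $e$ and commutes with translation.

*Proof.* Proposition 5 gives the zero modes. In type D,
$$X_ie=-x_ie,\qquad X_i(x_le)=-\delta_{il}e.$$
In type A,
$$E_{i0}e=-x_ie,\quad E_{i0}(x_le)=0,\quad E_{0i}e=0,\quad E_{0i}(x_le)=-\delta_{il}e,\quad E_{00}e=e.$$
So $e$ and the $x_ie$ span the defining representation, and positive modes kill them by degree. This gives a nonzero map from $\mathbb V$. It is injective because $\mathbb V$ is irreducible at generic level.

Since $v_0$ generates $\mathbb V$, it suffices to check translation on $v_0$. In type D, the Sugawara formula and (3) give
$$\Psi Tv_0\mapsto-X_{i(-1)}(x_ie)=-(Z_ix_i+b_{(-1)})e=-b_{(-1)}e.$$
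In type A, since $\bar Z_ix_i=\sigma\varrho=-\varrho$,
$$\Psi Tv_0\mapsto E_{00(-1)}e-E_{0i(-1)}(x_ie)=(\bar b-b-\varrho)_{(-1)}e-(\bar b-\varrho)_{(-1)}e=-b_{(-1)}e.$$
In both cases the result is $\Psi Te$. ∎

Thus, after applying γ, the kernel of $S_0$ is cut out by $\int e^{-\frac1\Psi\int(c_1+b)}$. This operator acts only on $b$ and $c_1$. The rest of the construction of μ leaves those bosons untouched.

Write $b=b_d$ for the top boson, where $d=N$ or $n$, and put $b_{d+i}=-c_i$. By (W4) we may replace the $r$ operators by
$$\textstyle\int e^{-\int(b_{d+i}-b_{d+i-1})},\qquad1\le i\le r.\tag{7}$$
By Proposition 8, the coset is the joint kernel of (7) and the odd screening operators of the basic case.

These operators correspond to a system of simple roots of $\mathfrak s$, obtained by appending $r$ coordinates of the same parity as $\varepsilon_d$. Give the odd simple roots degree ½ and the even ones degree 1. For osp(2m|2n) this is the principal Dynkin grading. For gl(m|n) it gives the two Jordan blocks the degrees $0,\dots,m-1$ and $\frac12,\dots,n-\frac12$. That grading is good, because the second interval lies inside the first.

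By (W3a), the joint kernel is $W^{\Psi^\vee}(\mathfrak s)$. This proves the first three rows. ∎

## 7. The algebra osp(2n+1|2n)

We continue the recursion (4) to complex rank and then use level–rank duality. The latter idea goes back to [KS].

**Step 1: a subalgebra of $W^{1/\Psi}(osp(2n+1|2n))$.** Start from $G_0=L_0=A_0=0$. For $1\le j\le2n$, define $G_j,L_j,A_j$ by (4), with new fields $b_j,\phi_j$ and with $(\Psi,N)$ replaced by
$$\Psi_j=(-1)^j\Psi,\qquad N_j=\Psi+1+j.$$
Since $2-N_1-\Psi_1=0$, we have $A_1=0$. Also $\Psi_1G_1=b_1\phi_1+(1-\Psi_1)\partial\phi_1$.

The operator $\int\phi_1e^{-\int b_1}$ sends $b_1\phi_1$ to $\Psi_1(1-\Psi_1)b_1e^{-\int b_1}$, and $\partial\phi_1$ to $-\Psi_1b_1e^{-\int b_1}$. So it kills $G_1$, and hence $L_1$. By the recursion it kills all $G_j,A_j$.

The first two identities in (6) are algebraic consequences of (4), so they hold for complex $N$. Hence the other type B operators also kill $G_{2n}$ and $A_{2n}$. By (W3), for generic $\Psi$ these two fields generate a subalgebra
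$$\mathcal A^\Psi\subset W^{1/\Psi}(osp(2n+1|2n)).$$

**Step 2: integer levels.** A *correlator* of a pair of fields is the scalar obtained by applying a word of total weight zero in their modes to the vacuum. Homomorphisms preserve correlators.

Let $\Psi\ge3$ be an integer and put $N=\Psi+1+2n$. By continuity, (4) holds at the levels $\pm\Psi$. Applying ι $2n$ times maps $\mathcal C_N^\Psi$ to $\mathcal C_{N-2n}^\Psi$ tensored with free fields.

The coset $\mathcal C^\Psi_{N-2n}$ has ordinary level 0. Killing its currents maps it to the commutant of $\widehat{so}_{N-2n}$ in $F(\mathbb C^{N-2n})$, which is $\mathbb C$. We obtain a homomorphism sending $(G,A)$ to $(G_{2n},A_{2n})$. So these pairs have the same correlators.

**Step 3: level–rank duality.** Let $M_1=\mathbb C^{0|2n}$ and $M_2=\mathbb C^N$, and put
$$\mathcal F=F(M_1\otimes M_2)\otimes F(M_1)\otimes F(M_2).$$
The algebra $osp(M_1\oplus\mathbb C)$ acts on $F((M_1\oplus\mathbb C)\otimes M_2)$ at ordinary level $N$. The algebra $so(M_2\oplus\mathbb C)$ acts on $F(M_1\otimes(M_2\oplus\mathbb C))$ at ordinary level $-2n$. Both shifted levels equal $\Psi$. So the type B coset and $\mathcal C_N^\Psi$ both map to $\mathcal F$.

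Both fields $G$ map to multiples of the invariant cubic with one factor from each tensor factor of $\mathcal F$. Both satisfy $G_{(2)}G=-2nN/\Psi$. Their images therefore agree up to sign.

For $M'=M_1$ or $M_1\oplus\mathbb C$, we have in $F(M'\otimes M_2)$
$$L_{osp(M')}+L_{so(M_2)}=L_\psi.\tag{8}$$
Indeed, the two Sugawara vectors have the same nonzero denominator. Their quartic terms cancel, since they differ by a cyclic permutation of four odd matrices under the supertrace. The sum is thus an invariant quadratic, hence a multiple of $L_\psi$. The multiple is 1 because the currents have weight 1.

Subtracting the two instances of (8) shows that the type B field $B$ and the type D field $A$ have the same image in $\mathcal F$.

**Step 4: conclusion.** By Steps 2 and 3, the type B pair $(G,B)$ and the pair $(G_{2n},A_{2n})$ have the same correlators at every integer $\Psi\ge3$. The sign of $G$ is irrelevant, since a nonzero correlator contains it an even number of times. The correlators are rational functions of $\Psi$, so they agree identically.

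Now let $\Psi$ be generic. The type B coset $\mathcal C^\Psi$ is simple by Lemma 2, and is generated by $G,B$ by Lemma 4. So a vector in it vanishes exactly when all its correlators with further words vanish. Every relation between $G_{2n}$ and $A_{2n}$ therefore holds for $G$ and $B$. This gives a surjective homomorphism $\mathcal A^\Psi\to\mathcal C^\Psi$. Coefficientwise,
$$\operatorname{ch}\mathcal C^\Psi\le\operatorname{ch}\mathcal A^\Psi\le\operatorname{ch}W^{1/\Psi}(osp(2n+1|2n))=\operatorname{ch}\mathcal C^\Psi,$$
where the last equality is Lemma 3. So both the inclusion and the surjection are isomorphisms. This completes the proof of Theorem 1. ∎
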